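\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in, centering]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\textnormal{Area}}

\title[Length-area transferal and Hall's condition]{On length-area transferal and Hall's condition for simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobian method of Borges, Foster, Ou, Palsson and Romero Acosta turns Falconer type theorems for distance graphs into theorems for vectors of triangle areas, whenever the map from edge lengths to areas has full rank. They conjectured that the rank is full precisely when distinct edges can be chosen from the triangles, one from each. We prove this conjecture. More generally, the generic rank of the length-to-area map of any $2$-dimensional simplicial complex is the matching number between triangles and edges, and this remains true when some of the edges are frozen at arbitrary nonzero lengths. As a consequence, we characterize the complexes, pinned or not, whose area vectors admit a non-trivial dimensional threshold in high dimensions. Our theorem is also the case $k=2$ of a conjecture of Lew, Nevo, Peled and Raz on volumes of $k$-simplices. We show that their conjecture is false for every $k\geq 3$, and that its version in a fixed ambient dimension is false for every $k\geq2$.
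\end{abstract}

\maketitle

\section{Introduction}

How large must the Hausdorff dimension of a compact set $E\subset\R^d$ be before the distances between its points fill a set of positive Lebesgue measure? This is the Falconer distance problem \cite{Falconer85}. The conjectured answer is $\frac d2$, and a proof was recently announced in \cite{OpenAI}. The same question can be asked for larger configurations. Given a graph $G$, let $\Delta^G(E)$ be the set of vectors of edge lengths obtained by placing the vertices of $G$ in $E$. Building on the estimates for stars in \cite{IPPS22}, Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR1} found a non-trivial threshold for $\Delta^G(E)$ for every graph, once $d$ is large enough.

Areas of triangles are the basic example of a quantity that depends on three points. For a single triangle, the sharp planar threshold $1$ is due to Shmerkin and Yavicoli \cite{SY25}, and Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP} obtained the threshold $\frac d2$ in $\R^d$. Several areas at once were considered in \cite{GM22,GIT25,BFOPR2}. In the setting of \cite{BFOPR2}, one fixes a $2$-dimensional simplicial complex $G$ with vertices $\V=\{v_1,\dots,v_n\}$, edges $\E_1$ and triangles $\E_2$, and studies
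\[
(A_\Delta)^G(E):=\bigl\{(\A(x_i,x_j,x_l))_{\{v_i,v_j,v_l\}\in\E_2}:\ x_1,\dots,x_n\in E\bigr\}.
\]
By Heron's formula, the squared areas are, up to a constant factor, the values of a polynomial map $\Phi:\R^{\E_1}\to\R^{\E_2}$ at the squared edge lengths. \emph{Length-area transferal} is said to hold for $G$ if $D\Phi$ has full row rank at some point. In that case every positive measure theorem for $\Delta^G(E)$ yields one for $(A_\Delta)^G(E)$.

An obvious necessary condition is the existence of an \emph{injective triangle edge choice function}, that is, an injection $\E_2\to\E_1$ sending each triangle to one of its sides. The main theorem of \cite{BFOPR2} gives transferal under the additional assumption that no triangle has all three of its sides chosen. Conjecture 1.4 of that paper asserts that this assumption can be dropped. The question appeared earlier in rigidity theory, as the case $k=2$ of Conjecture 12 of Lew, Nevo, Peled and Raz \cite{LNPR}. Outside the additional assumption, it was known for particular complexes, such as complete ones \cite{LNPR,CJT} and the banana complex of \cite{BFOPR2}.

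\subsection{The rank of the length-to-area map}
For $\F\subset\E_1$, let $\nu(G,\F)$ be the largest number of triangles of $G$ that can be assigned distinct sides, none of them in $\F$. We call the edges in $\F$ \emph{frozen}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a $2$-dimensional simplicial complex and let $\F\subset\E_1$. Fix arbitrary nonzero real values for the squared lengths of the edges in $\F$. Then the generic rank of $D\Phi$, taken with respect to the remaining squared lengths, is $\nu(G,\F)$.

In particular, length-area transferal holds for $G$ if and only if $G$ has an injective triangle edge choice function.
\end{thm}

For example, transferal holds whenever each edge lies in at most three triangles, since any $j$ triangles then have at least $j$ sides and Hall's theorem applies. One such complex consists of the $27$ triangles of the graph $K_{3,3,3}$. It has $27$ edges, so every injective choice function uses all of them and the theorem of \cite{BFOPR2} does not apply. Nor can one evaluate $D\Phi$ at equal edge lengths, as was done there for $K_5$ and the banana, because that matrix is singular.

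No genericity is required of the frozen lengths. This answers a concern raised in \cite[Section 3.1]{BFOPR2}, namely that an unfortunate position of the pins could lower the rank. It also replaces the sufficient condition of \cite[Proposition 1.2]{BFOPR2}, that every triangle have an unshared unfrozen side, by a necessary and sufficient one.

\subsection{Area vectors in thin sets}
Let $\mathcal P=\{v_1,\dots,v_p\}$ be a possibly empty set of pinned vertices. Let $\F$ be the set of edges joining two pins, and let $G^\circ$ be the graph with edge set $\E_1\setminus\F$, which we assume is nonempty. For a tuple $\mathbf x=(x_1,\dots,x_p)$ of distinct points, we write $\Delta^{G^\circ}_{\mathbf x}(E)$ and $(A_\Delta)^G_{\mathbf x}(E)$ for the length and area sets in which $x_1,\dots,x_p$ are fixed and the other points range over $E$.

\begin{cor}\label{cor:transfer}
Let $E\subset\R^d$ be compact and let $\mathbf x$ be a tuple of distinct points.
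\begin{enumerate}
\item[(a)] One always has $\dim_H(A_\Delta)^G_{\mathbf x}(E)\leq\nu(G,\F)$. Equality holds if $\Delta^{G^\circ}_{\mathbf x}(E)$ has positive Lebesgue measure.
\item[(b)] Suppose that $\nu(G,\F)=|\E_2|$. If $\Delta^{G^\circ}_{\mathbf x}(E)$ has positive measure, or nonempty interior, then so does $(A_\Delta)^G_{\mathbf x}(E)$.
\end{enumerate}
\end{cor}

Following \cite{BFOPR1}, the pair $(G^\circ,\mathcal P)$ is \emph{$\kappa$-admissible} if the vertices can be ordered, pins first, so that each unpinned vertex has at most $\kappa$ earlier neighbors. Every pair is $\kappa$-admissible for some $\kappa$. Combining Corollary \ref{cor:transfer} with the main theorem of \cite{BFOPR1} gives a dichotomy.

\begin{cor}\label{cor:falconer}
If $\nu(G,\F)<|\E_2|$, then $(A_\Delta)^G_{\mathbf x}(E)$ is a null set for every $d$, every $E\subset\R^d$ and all distinct pins. If $\nu(G,\F)=|\E_2|$ and $(G^\circ,\mathcal P)$ is $\kappa$-admissible with $\kappa<d$, then every compact $E\subset\R^d$ with $\dim_H(E)>\frac{d+\kappa}{2}$ contains distinct pins $\mathbf x$ such that
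\[
\mathcal L^{|\E_2|}\bigl((A_\Delta)^G_{\mathbf x}(E)\bigr)>0.
\]
\end{cor}

The threshold is inherited from the distance problem, and we do not claim that it is sharp. Any better threshold for distance graphs, such as those of Borges, Ou and Pasquariello \cite{BOP}, carries over through Corollary \ref{cor:transfer}.

\subsection{Higher-dimensional volumes and fixed ambient dimension}
The conjectures of \cite{LNPR} go further in two directions. Let $X$ be a $k$-dimensional complex on $n$ vertices. For a set $I$ of edges, let $\nu_X(I)$ be the size of a largest matching of edges in $I$ with $k$-simplices containing them.
\begin{itemize}
\item Conjecture 12 of \cite{LNPR} states that, for $2\leq k\leq n-2$, the map from squared edge lengths to squared $k$-volumes has generic rank $\nu_X(\E_1)$.
\item Conjecture 9 of \cite{LNPR} states that, for $d\geq3$, $k\leq d-1$ and $n\geq d+2$, the map from $(\R^d)^n$ to squared $k$-volumes has generic rank $\max_I\nu_X(I)$. Here $I$ ranges over the edge sets that are independent in the generic $d$-dimensional rigidity matroid.
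\end{itemize}
Theorem \ref{thm:main} turns out to be the only case with $k\geq2$ in which these predictions hold.

\begin{thm}\label{thm:counter}
Conjecture 12 of \cite{LNPR} is false for every $k\geq3$. Conjecture 9 of \cite{LNPR} is false for every pair $(k,d)$ with $2\leq k\leq d-1$.
\end{thm}

Thus Hall's condition does not suffice for volumes of tetrahedra, nor does its natural refinement suffice for areas in a prescribed dimension $d$. We do not have a replacement criterion in either setting.

\subsection*{Organization}
Section \ref{sec:prelim} records two forms of the derivative of Heron's formula. In Section \ref{sec:signed} we generalize Theorem \ref{thm:main} to a statement suited to induction, and show that in a minimal counterexample every edge lies in exactly three triangles. Section \ref{sec:cubic} rules out that case. The corollaries are deduced in Section \ref{sec:thin}, and Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}.

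\section{Preliminaries on Heron's formula and matchings}\label{sec:prelim}

We identify a triangle with the set of its three sides. We will use constantly that \emph{two distinct triangles have at most one side in common}.

Let $t_e$ denote the squared length of the edge $e$. With the normalization of \cite{BFOPR2}, the component of $\Phi$ belonging to $T=\{a,b,c\}$ is
\[
\alpha_T=t_at_b+t_bt_c+t_ct_a-\tfrac12(t_a^2+t_b^2+t_c^2)=8\,\A(T)^2 .
\]
The matrix $J=D\Phi$ therefore has entries $J_{T,c}=t_a+t_b-t_c$, and $J_{T,e}=0$ for $e\notin T$. We write $J[S,B]$ for the submatrix with rows in $S\subset\E_2$ and columns in $B\subset\E_1$.

Given a vector $u=(u_e)$, put $\xi_e=u_e/t_e$. Expanding shows that
\begin{align}
(Ju)_T&=(t_a+t_b-t_c)\,u_c+t_c(u_a+u_b)+(t_b-t_a)(u_a-u_b)\label{eq:row1}\\
&=(t_a+t_b-t_c)(u_c-u_a-u_b)+2t_at_b(\xi_a+\xi_b).\label{eq:row2}
\end{align}
We draw two consequences from \eqref{eq:row2}. If $(Ju)_T=0$ and $t_c\neq t_a+t_b$, then
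\begin{equation}\label{eq:solve}
u_c=u_a+u_b+\frac{2t_at_b(\xi_a+\xi_b)}{t_c-t_a-t_b}.
\end{equation}
If instead $t_c=t_a+t_b$, so that $T$ is a right triangle, then $(Ju)_T=0$ says exactly that $\xi_a=-\xi_b$. Substitutions that make an entry of $J$ vanish were already used in the proof of \cite[Theorem 1.1]{BFOPR2}. Our induction keeps track of the relations $\xi_a=-\xi_b$ that result.

Hall's theorem states that a finite family of sets has distinct representatives if and only if any $j$ of the sets have at least $j$ elements in their union. A nonzero minor of $J$ has a nonzero term in its Leibniz expansion, and such a term assigns distinct sides to the triangles involved. So the rank in Theorem \ref{thm:main} is at most $\nu(G,\F)$, and only the lower bound requires proof.

\section{Signed systems}\label{sec:signed}

Fix $G$, $\F$ and the nonzero frozen values. A \emph{length assignment} is a family $(t_e)_{e\in\E_1}$ of nonzero elements of a field extension $K$ of $\R$ that takes the prescribed values on $\F$. The \emph{generic} assignment is the one in which the $t_e$, $e\notin\F$, are independent indeterminates.

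\begin{defn}
A \emph{signed system} $\Sigma$ consists of a set $S\subset\E_2$, a family $\C$ of disjoint sets of unfrozen edges, called \emph{classes}, and a sign $\varepsilon_e\in\{1,-1\}$ for each edge that lies in a class. Its matrix has rows indexed by $S$, columns indexed by $\C$, and entries
\[
(M_\Sigma)_{T,C}=\sum_{e\in T\cap C}\varepsilon_et_eJ_{T,e}.
\]
The system is \emph{matched} if there is a bijection $\pi:S\to\C$ such that every $T$ meets $\pi(T)$. A matched system is \emph{singular} if $\det M_\Sigma=0$. The empty system is nonsingular.
\end{defn}

Edges that lie in no class are called \emph{stationary}. To $\zeta\in K^{\C}$ we associate $\xi$ and $u$ by
\[
\xi_e=\varepsilon_e\zeta_C\quad(e\in C\in\C),\qquad \xi_e=0\quad(e\text{ stationary}),\qquad u_e=t_e\xi_e .
\]
Then $M_\Sigma\zeta=0$ if and only if $(Ju)_T=0$ for all $T\in S$.

\begin{thm}\label{thm:signed}
Every matched signed system is nonsingular at the generic length assignment.
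\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:signed}]
Take a set $S$ of $\nu(G,\F)$ triangles with distinct unfrozen sides assigned to them, and let $B$ be the set of these sides. Let the classes be the singletons $\{e\}$, $e\in B$. Then $M_\Sigma$ is $J[S,B]$ with its columns rescaled, so $\det J[S,B]$ is a nonzero polynomial.
\end{proof}

The proof of Theorem \ref{thm:signed} occupies this section and the next.

\subsection{Critical systems}
To \emph{merge} two classes means to replace them by their union, after possibly reversing all the signs in one of them. A \emph{reduction} of $\Sigma$ is a matched system obtained from $\Sigma$ by deleting at least one triangle, deleting some classes, and merging classes. The edges of a deleted class become stationary.

Given a length assignment, a singular matched system is \emph{critical} if all its reductions are nonsingular. In any family of matched systems that is closed under reductions, a singular member with the fewest triangles is critical.

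\begin{lem}\label{lem:critical}
Let $\Sigma$ be critical, with $m$ triangles.
\begin{enumerate}
\item[(a)] Every nonempty proper subset $S_0\subset S$ meets at least $|S_0|+1$ classes. Deleting any one triangle and any one class leaves a matched system.
\item[(b)] Any $m-1$ rows of $M_\Sigma$ are independent, and the kernel is spanned by a vector $\zeta$ with no zero coordinate. In particular, $\xi_e=0$ only for stationary $e$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S_0$ meets at most $|S_0|$ classes, then it meets only those in $\pi(S_0)$. The matrix is then block triangular, and its two diagonal blocks are the matrices of reductions. These are nonsingular, a contradiction. The second claim in (a) now follows from Hall's theorem. It implies that all the $(m-1)\times(m-1)$ minors of $M_\Sigma$ are nonzero. This gives (b), because the columns of the adjugate lie in the kernel.
\end{proof}

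\subsection{Edges of degree one and two}
The \emph{degree} $\deg(e)$ of an edge is the number of triangles of $S$ containing it, and $e$ is \emph{used} if $\deg(e)>0$. A class is \emph{thin} if exactly one of its edges is used, and that edge is then called \emph{solitary}. The remaining classes of a matched system have at least two used edges, and we call them \emph{thick}.

An edge $e$ is \emph{free} if $t_e$ is transcendental over $\R(t_f:f\neq e)$. A length assignment is \emph{nondegenerate} for $S$ if the following hold whenever $a$ and $b$ are distinct edges that are not both frozen:
\begin{enumerate}
\item[(N1)] $t_a\neq t_b$;
\item[(N2)] $t_a+t_b\neq t_{a'}+t_{b'}$ whenever $\{e,a,b\}$ and $\{e,a',b'\}$ are distinct triangles of $S$.
\end{enumerate}
The edges $a,b,a',b'$ in (N2) are distinct. Hence the generic assignment is nondegenerate, and all its unfrozen edges are free.

\begin{lem}\label{lem:local}
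Let $\Sigma$ be critical at a nondegenerate length assignment.
\begin{enumerate}
\item[(a)] No free edge has degree $1$.
\item[(b)] If $e$ is a free solitary edge of degree $2$ and $\{e,a,b\}\in S$, then $a$ and $b$ lie in the same class and have opposite signs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the edge in question, let $K_0=\R(t_f:f\neq e)$, and let $\zeta$ be as in Lemma \ref{lem:critical}.

(a) Suppose that $T=\{e,a,b\}$ is the only triangle containing $e$. The other $m-1$ rows are independent and have entries in $K_0$, so we may scale $\zeta$ to lie in $K_0^{\C}$. By \eqref{eq:row1},
\[
t_e(t_a+t_b-t_e)\xi_e+t_e(u_a+u_b)+(t_b-t_a)(u_a-u_b)=0 .
\]
This is a polynomial identity in $t_e$ with coefficients in $K_0$. Hence
\[
\xi_e=0,\qquad u_a+u_b=0,\qquad (t_b-t_a)(u_a-u_b)=0.
\]
If $a$ and $b$ are both frozen, then $u_a=u_b=0$ by definition. Otherwise the same conclusion follows from (N1). So all three sides of $T$ are stationary, although $T$ meets the class $\pi(T)$. This is a contradiction.

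(b) Let $T=\{e,a,b\}$ and $T'=\{e,a',b'\}$ be the triangles containing $e$, and let $C_e$ be the class of $e$. The edges $a$ and $b$ are not both stationary. Otherwise the row of $T$ would read $J_{T,e}u_e=0$, and both factors are nonzero. In particular, (N2) applies.

The other $m-2$ rows are independent, have entries in $K_0$, and vanish in the column of $C_e$. On the remaining $m-1$ columns they have a one-dimensional kernel, defined over $K_0$. We may therefore scale $\zeta$ so that $\zeta_C\in K_0$ for all $C\neq C_e$. Since $e$ is solitary, none of $a,b,a',b'$ lies in $C_e$. Applying \eqref{eq:solve} to both triangles gives the identity
\[
u_a+u_b+\frac{2t_at_b(\xi_a+\xi_b)}{t_e-t_a-t_b}
=u_{a'}+u_{b'}+\frac{2t_{a'}t_{b'}(\xi_{a'}+\xi_{b'})}{t_e-t_{a'}-t_{b'}}
\]
between rational functions of $t_e$ over $K_0$. By (N2) the two possible poles are different, so $\xi_a+\xi_b=0$. It follows that neither $a$ nor $b$ is stationary, and that their signs are opposite if they share a class.

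Suppose that they lie in different classes $C_a$ and $C_b$. Delete $T$, $T'$ and $C_e$, and merge $C_a$ with $C_b$ so that $a$ and $b$ receive opposite signs. Because $\xi_a=-\xi_b$, the vector $\xi$ still defines a nonzero element of the kernel.

The new system is also matched. Indeed, Lemma \ref{lem:critical}(a) gives a matching of $S\setminus\{T\}$ onto $\C\setminus\{C_a\}$. This matching must send $T'$ to $C_e$, and what remains of it is a matching for the new system. We have found a singular reduction of $\Sigma$, a contradiction.
\end{proof}

\subsection{Counting incidences}
For a class $C$ put $D_C=\sum_{e\in C}\deg(e)$, and let $D_0$ be the sum of the degrees of the stationary edges. A triangle of $S$ is \emph{special} for a thick class $C$ if it consists of two edges of $C$ and a solitary edge of degree $2$. Let $k_C$ be the number of such triangles, and define
\[
w(C)=D_C-3-\tfrac12k_C .
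\]

\begin{lem}\label{lem:count}
Let $\Sigma$ be critical at a nondegenerate length assignment, and suppose that all solitary edges are free. Then
\begin{equation}\label{eq:count}
D_0+\sum_{\substack{e\text{ solitary}\\ \deg(e)\geq3}}(\deg(e)-3)+\sum_{C\text{ thick}}w(C)=0 .
\end{equation}
Moreover, a thick class with $D_C\geq4$ has $w(C)\geq0$, with equality only if $D_C=4$ and $k_C=2$.
\end{lem}

\begin{proof}
There are $m$ classes and $3m$ incidences between triangles and edges, so
\[
D_0+\sum_{C\in\C}(D_C-3)=0.
\]
By Lemma \ref{lem:local}(a), no solitary edge has degree $1$. Each solitary edge of degree $2$ contributes $-1$ to the sum, and lies in two special triangles by Lemma \ref{lem:local}(b). Each special triangle contains exactly one solitary edge. The number of solitary edges of degree $2$ is thus $\frac12\sum_Ck_C$, which proves \eqref{eq:count}. Finally, $2k_C\leq D_C$, so $w(C)\geq\frac34D_C-3$.
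\end{proof}

\begin{prop}\label{prop:cubic}
If $\Sigma$ is critical at the generic assignment, then every used edge is solitary and has degree $3$.
\end{prop}

\begin{proof}
Every edge in a class is free, so the used ones have degree at least $2$. Hence $D_C\geq4$ for each thick class. If $D_C=4$ and $k_C=2$, then $C$ has exactly two used edges, and both lie in each of two different triangles. This is impossible, so $w(C)>0$ for each thick class. By \eqref{eq:count} there are no thick classes, and therefore no solitary edges of degree $2$. The same identity gives $D_0=0$ and shows that no degree exceeds $3$.
\end{proof}

\section{Complexes with three triangles on each edge}\label{sec:cubic}

Suppose that Theorem \ref{thm:signed} fails, and take a counterexample $\Sigma$ with the least possible number $m$ of triangles. It is critical. By Proposition \ref{prop:cubic}, its set $B_0$ of used edges consists of $m$ unfrozen edges, each lying in exactly three triangles of $S$. The matrix $M_\Sigma$ is a column rescaling of $J[S,B_0]$. We have the following three facts.
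\begin{enumerate}
\item[(F1)] The polynomial $\det J[S,B_0]$ is zero, so it vanishes after any substitution.
\item[(F2)] If $e\in T\in S$, there is a bijection $S\to B_0$ that sends each triangle to one of its sides and sends $T$ to $e$. This follows from Lemma \ref{lem:critical}(a).
\item[(F3)] A matched system whose triangles form a proper subset of $S$ is nonsingular whenever the values $t_e$ of its used edges are algebraically independent over $\R$. This follows from the minimality of $m$.
\end{enumerate}
We will contradict (F1) by making two triangles right-angled with a common hypotenuse. This creates edges of degree $2$, at the cost of one linear relation among the lengths. Two configurations obstruct the argument, and we dispose of them first.

\subsection{Tetrahedra and small cuts}

\begin{lem}\label{lem:choice}
There are distinct triangles $T_1=\{f,g_1,h_1\}$ and $T_2=\{f,g_2,h_2\}$ in $S$ such that at most one triangle of $S$ meets both $\{g_1,h_1\}$ and $\{g_2,h_2\}$.
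\end{lem}

\begin{proof}
If $T_1$ and $T_2$ have vertices $yzw_1$ and $yzw_2$, the only triangles that can meet both pairs are $yw_1w_2$ and $zw_1w_2$. So if the lemma fails, any two triangles of $S$ with a common side span a tetrahedron whose four faces all belong to $S$.

Take a used edge $yz$, with triangles $yzw_1$, $yzw_2$, $yzw_3$. Then $S$ contains all the triangles $yw_iw_j$ and $zw_iw_j$. Considering $yw_1w_2$ and $yw_1w_3$, we see that it also contains $w_1w_2w_3$. These ten triangles on five vertices have only ten sides, so they make up all of $S$ by Lemma \ref{lem:critical}(a).

When all $t_e$ equal $1$, the matrix $J[S,B_0]$ is then the triangle-edge incidence matrix $N$ of $K_5$, which is known to be invertible (see \cite{LNPR,CJT,BFOPR2}). Indeed, $N^{\mathsf T}N-3I$ is the adjacency matrix of the line graph of $K_5$, whose eigenvalues are $6$, $1$ and $-2$. This contradicts (F1).
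\end{proof}

Fix such $T_1$ and $T_2$, and let $T_3$ be the third triangle of $S$ containing $f$. We call $g_1,h_1,g_2,h_2$ the \emph{marked} edges, and say that $g_i$ and $h_i$ are \emph{partners}. Exchanging the names of two partners is harmless. Note that $T_3$ contains no marked edge, and that $T_i$ is the only triangle containing both $g_i$ and $h_i$.

\begin{lem}\label{lem:cut}
There is no set $S'\subset S$ containing $T_1$ and $T_2$ in which $f$, $g_1$ and $g_2$ have degree $2$ and every other used edge has degree $3$.
\end{lem}

\begin{proof}
Suppose that $S'$ exists, and let $B$ be the set of sides of its triangles. Counting incidences gives $|B|=|S'|+1$. Let $U_i$ be the triangle of $S\setminus S'$ containing $g_i$; possibly $U_1=U_2$. The only triangles of $S\setminus S'$ that meet $B$ are $T_3$, $U_1$ and $U_2$. Put
\[
\mathcal R=\{T_3,U_1\}\setminus\{U_2\}.
\]
Each $R\in\mathcal R$ has the form $\{e,a,b\}$ with $e\in B$ and $a,b\notin B$. For each such $R$, substitute $t_e=t_a+t_b$, and keep the other variables as indeterminates.

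After this substitution, the rows outside $S'\cup\{U_2\}$ vanish on the columns in $B$. So $J[S,B_0]$ is block triangular, with square diagonal blocks
\[
J_{\rm in}=J[S'\cup\{U_2\},B],\qquad J_{\rm out}=J[S\setminus(S'\cup\{U_2\}),B_0\setminus B].
\]
By (F2) there is a matching $\pi:S\to B_0$ with $\pi(U_2)=g_2$. It maps $S'\cup\{U_2\}$ onto $B$, and hence maps the remaining triangles onto $B_0\setminus B$. We show that both blocks are nonsingular, contradicting (F1).

Consider $J_{\rm in}$ first. If $U_1=U_2=\{g_1,g_2,c\}$, the only substitution replaces $t_f$ by a sum of two variables from outside $B$. So $t_c$ and the $t_e$, $e\in B$, remain algebraically independent, and (F3) applies to $J_{\rm in}$ with singleton classes.

If $U_1\neq U_2$, the only nonzero entry in the row of $U_2$ is $J_{U_2,g_2}$, and it suffices to consider $J[S',B\setminus\{g_2\}]$. Here $t_f$ and $t_{g_1}$ have been replaced by sums over two different pairs of variables from outside $B$. So the $t_e$, $e\in B$, remain algebraically independent, and (F3) applies again.

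Now let $u$ be in the kernel of $J_{\rm out}$. For $R=\{e,a,b\}\in\mathcal R$ as above, the row of $R$ gives $\xi_a=-\xi_b$. The one or two pairs $\{a,b\}$ form a forest on the set $B_0\setminus B$. Take its components, including the singletons, as classes, with signs that alternate along the pairs. Take $S\setminus(S'\cup\{U_2\}\cup\mathcal R)$ as the set of triangles.

A component with $j$ pairs has $j+1$ elements, exactly $j$ of which lie in $\pi(\mathcal R)$. Thus $\pi$ shows that this signed system is matched. Its triangles do not meet $B$, so it is nonsingular by (F3). Since $\xi$ defines an element of its kernel, $u=0$.
\end{proof}

\subsection{Two right triangles with a common hypotenuse}
From now on we use the length assignment obtained from the generic one by imposing the single relation
\[
t_{g_1}+t_{h_1}=t_{g_2}+t_{h_2}=:\sigma .
\]
Every unmarked edge of $B_0$ is free. The values $t_e$, $e\in B_0$, become algebraically independent if any one marked edge is omitted. The assignment is nondegenerate for
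\[
S_*=S\setminus\{T_1,T_2,T_3\},
\]
because (N2) could only fail for the pairs $\{g_1,h_1\}$ and $\{g_2,h_2\}$, and these lie in no triangle of $S_*$.

Let $\mathfrak S$ be the family of matched systems whose triangles lie in $S_*$ and in which, for $i=1,2$, the edges $g_i$ and $h_i$ are either both stationary or lie in one class with opposite signs. This family is closed under reductions.

\begin{lem}\label{lem:exists}
The family $\mathfrak S$ contains a singular system.
\end{lem}

\begin{proof}
Take $S_*$ as the set of triangles. Let the classes be $\{g_1,h_1\}$ and $\{g_2,h_2\}$, each with opposite signs, together with the singletons of all the unmarked edges in $B_0\setminus\{f\}$. A matching as in (F2) that sends $T_3$ to $f$ must send $T_i$ to $g_i$ or $h_i$. Its restriction to $S_*$ shows that this system is matched.

The matrix of the system does not involve $t_f$, so we may put $t_f=\sigma$. By (F1) there is then a nonzero $u$ with $J[S,B_0]u=0$. The rows of $T_1$ and $T_2$ give $\xi_{g_i}=-\xi_{h_i}$. Since $J_{T_3,f}\neq0$, the vector $u$ is not supported on $f$ alone. Hence $\xi$, restricted to $B_0\setminus\{f\}$, defines a nonzero element of the kernel.
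\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
By Lemma \ref{lem:exists}, there is a critical system $\Sigma'\in\mathfrak S$. Let $S''$ be its set of triangles and let $\zeta$ span its kernel. Degrees and classes now refer to $\Sigma'$.

All four marked edges are used, since otherwise (F3) would make $\Sigma'$ nonsingular. A class that contains a marked edge also contains its partner, so it is thick. In particular, all solitary edges are free and Lemma \ref{lem:count} applies. By Lemma \ref{lem:local}(a), \emph{every edge of degree $1$ is marked}. We go through the possible thick classes $C$.

\smallskip
\emph{Step 1: $D_C=2$ is impossible.}
The used edges of such a class are two partners of degree $1$, say $g_1$ and $h_1$. They lie in distinct triangles $T=\{g_1,a,b\}$ and $T'=\{h_1,a',b'\}$. Put
\[
\tau=t_{g_1},\qquad s=t_a+t_b,\qquad s'=t_{a'}+t_{b'},\qquad K_0=\R(t_e:e\neq g_1,h_1).
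\]
Then $\tau$ is transcendental over $K_0$, we have $t_{h_1}=\sigma-\tau$, and $\sigma,s,s'\in K_0$.

The rows other than $T$ and $T'$ are independent, have entries in $K_0$, and vanish in the column of $C$. As in Lemma \ref{lem:local}(b), we may scale $\zeta$ so that its coordinates other than $\zeta_C$ lie in $K_0$. By \eqref{eq:solve},
\begin{align*}
\xi_{g_1}&=\frac1\tau\left(u_a+u_b+\frac{2t_at_b(\xi_a+\xi_b)}{\tau-s}\right),\\
-\xi_{g_1}=\xi_{h_1}&=\frac1{\sigma-\tau}\left(u_{a'}+u_{b'}+\frac{2t_{a'}t_{b'}(\xi_{a'}+\xi_{b'})}{\sigma-\tau-s'}\right).
\end{align*}
As a rational function of $\tau$ over $K_0$, the element $\xi_{g_1}$ therefore vanishes at infinity, and its poles lie in
\[
\{0,s\}\cap\{\sigma,\sigma-s'\}.
\]
This intersection is empty. Indeed, $\sigma=t_{g_2}+t_{h_2}$ is nonzero. It differs from $s$ and from $s'$ because neither $T$ nor $T'$ contains both $g_2$ and $h_2$. It differs from $s+s'$ because the coefficients of the two linear forms add up to $2$ and $4$. Thus $\xi_{g_1}=0$, contradicting Lemma \ref{lem:critical}(b).

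\smallskip
\emph{Step 2: if $D_C=3$, then the used edges of $C$ are two partners, of degrees $1$ and $2$, and $k_C=w(C)=0$.}
The class has an edge of degree $1$, so it contains two partners. A third used edge would also have degree $1$. It would then be marked, and its partner would force $D_C\geq4$. Finally, no triangle of $S''$ contains two partners, so $k_C=0$.

\smallskip
\emph{Step 3: if $D_C\geq4$, then $w(C)>0$.}
By Lemma \ref{lem:count} we only need to exclude the case $D_C=4$, $k_C=2$. In that case the two special triangles account for all four incidences of $C$.

If they share no edge of $C$, then $C$ has four used edges of degree $1$, which must be the marked edges. Each of the two triangles then meets both $\{g_1,h_1\}$ and $\{g_2,h_2\}$. This is contrary to Lemma \ref{lem:choice}.

If they share an edge of $C$, then $C$ has exactly three used edges. The two unshared ones have degree $1$, so they are marked. By Lemma \ref{lem:local}(b), each has the sign opposite to that of the shared edge, so they are not partners. Then $C$ contains all four marked edges, which is again a contradiction.

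\smallskip
\emph{Step 4: conclusion.}
All the terms in \eqref{eq:count} are now nonnegative, so they all vanish. Hence no used edge is stationary, and the thick classes are exactly the two classes containing the marked edges, each as in Step 2. There are no special triangles, so every solitary edge has degree $3$.

Name the partners so that $g_1$ and $g_2$ have degree $1$. In $S'=S''\cup\{T_1,T_2\}$, the edges $f$, $g_1$ and $g_2$ then have degree $2$, and every other used edge has degree $3$. This contradicts Lemma \ref{lem:cut} and completes the proof.
\end{proof}

\begin{rem}
The frozen lengths in Theorem \ref{thm:main} cannot be allowed to vanish. In a wheel with its rim frozen, the spokes provide an injective choice function. If all the rim lengths are zero, however, \eqref{eq:row1} shows that the constant vector on the spokes lies in the kernel of the square Jacobian.
\end{rem}

\section{Transferal to thin sets}\label{sec:thin}

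\begin{proof}[Proof of Corollary \ref{cor:transfer}]
Since the pins are distinct, the frozen lengths are nonzero. By Theorem \ref{thm:main}, the polynomial map $\Phi:\R^{\E_1\setminus\F}\to\R^{\E_2}$ has generic rank $\nu=\nu(G,\F)$. Its image is thus a semialgebraic set of dimension $\nu$. Rescaling and taking square roots of the nonnegative coordinates does not increase semialgebraic dimension, and the upper bound in (a) follows.

Squaring the coordinates is a diffeomorphism of the open positive orthant. For the remaining claims we may therefore work with squared lengths and squared areas. Let $D$ be the compact set of squared length vectors, and suppose that it has positive measure. Choose a $\nu\times\nu$ minor $\det J[S,B]$ that is not the zero polynomial. The map
\[
\Psi(t)=\bigl((\alpha_T(t))_{T\in S},\,(t_e)_{e\in\E_1\setminus(\F\cup B)}\bigr)
\]
is a local diffeomorphism away from the zero set of this minor, which is closed and null. Hence the compact set $\Psi(D)$ has positive measure, and it has nonempty interior if $D$ does. The same is true of its projection to $\R^S$, by Fubini's theorem in the first case and because projections are open in the second. This gives the equality in (a), and it gives (b) when $S=\E_2$.
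\end{proof}

We use the following result, which is the structural theorem for Euclidean distances in \cite[Section 2]{BFOPR1}.

\begin{thm}[\cite{BFOPR1}]\label{thm:graphs}
Let $H$ be a graph with at least one edge, and let $\mathcal P$ be a set of pins no two of which are adjacent. Suppose that $(H,\mathcal P)$ is $\kappa$-admissible and that $d>\kappa$. If $E\subset\R^d$ is compact and $\dim_H(E)>\frac{d+\kappa}2$, then there are distinct pins $\mathbf x$ in $E$ for which $\Delta^H_{\mathbf x}(E)$ has positive Lebesgue measure.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:falconer}]
The first claim follows from Corollary \ref{cor:transfer}(a), applied to closed balls exhausting $\R^d$. For the second, apply Theorem \ref{thm:graphs} to $G^\circ$ and then use Corollary \ref{cor:transfer}(b).
\end{proof}

\section{Counterexamples for volumes}\label{sec:counter}

Both parts of Theorem \ref{thm:counter} come from one observation: sliding an edge along its own line preserves the volume of every simplex that contains the edge.

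\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $k\geq2$, let $N$ be large, and take vertices $y$, $z$ and $W=\{w_1,\dots,w_N\}$. Let $X$ be the complex generated by the $(k+1)$-element sets of vertices that contain \emph{both or neither} of $y$ and $z$. Its $1$-skeleton is the complete graph on $N+2$ vertices.

Given a placement $p$ of the vertices in Euclidean space, put $q=p(z)-p(y)$. Move $p(y)$ and $p(z)$ to $p(y)+sq$ and $p(z)+sq$, keeping $W$ fixed. The simplices inside $W$ do not move. The volume of a simplex $\{y,z\}\cup W'$ is $1/k!$ times the norm of
\[
q\wedge\bigwedge_{w\in W'}\bigl(p(w)-p(y)-sq\bigr),
\]
which does not depend on $s$. So the motion preserves all the $k$-volumes of $X$. On the other hand, the squared length of $yw_1$ has derivative $2\langle p(y)-p(w_1),q\rangle$ at $s=0$, and this is nonzero for generic $p$.

We will also use the following consequence of Hall's theorem. A $k$-simplex has $\binom{k+1}2$ edges. So if each edge in a set $I$ lies in at least $\binom{k+1}2$ members of a family of $k$-simplices, then all of $I$ can be matched into that family.

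\smallskip
\emph{Conjecture 12.} Let $k\geq3$. Each edge of $X$ lies in at least
\[
\min\left\{\binom{N-1}{k-2},\binom{N-2}{k-1}\right\}
\]
$k$-simplices, and this number tends to infinity with $N$. Hence $\nu_X(\E_1)=|\E_1|$ for large $N$.

The squared length vectors of placements in $\R^{N+1}$ fill a set with nonempty interior in $\R^{\E_1}$. At a generic point of this set, the motion above gives a nonzero vector in the kernel of the Jacobian of the length-to-volume map. The generic rank is therefore at most $|\E_1|-1<\nu_X(\E_1)$.

\smallskip
\emph{Conjecture 9.} Let $2\leq k\leq d-1$, and put $r=d(N+2)-\binom{d+1}2$. At a generic placement in $\R^d$, the kernel of the Jacobian of the volume map contains the $\binom{d+1}2$-dimensional space of infinitesimal isometries. It also contains the sliding motion, which is not an infinitesimal isometry. So the generic rank is at most $r-1$.

Let $I_0$ be a basis of the generic $d$-dimensional rigidity matroid on $W$, so that $|I_0|=dN-\binom{d+1}2$. Put
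\[
I=I_0\cup\{yw_1,\dots,yw_d\}\cup\{zw_{d+1},\dots,zw_{2d}\}.
\]
Adding a vertex of degree $d$ preserves independence, so $I$ is independent, and $|I|=r$.

For large $N$, the edges of $I_0$ can be matched to $k$-simplices inside $W$, since each lies in $\binom{N-2}{k-1}$ of them. Fix a set $W_0\subset W\setminus\{w_1,\dots,w_{2d}\}$ with $k-2$ elements. For $1\leq i\leq2d$, match the edge of $I\setminus I_0$ ending at $w_i$ to the simplex $\{y,z,w_i\}\cup W_0$. This shows that $\nu_X(I)=r$, which exceeds the generic rank.
\end{proof}

\begin{rem}
For $k\geq3$, keep only the simplices used in the first matching above. The resulting complex has an injective edge choice function, yet its set of volume vectors is null for every $E$ in every dimension. Keeping only the $r$ simplices used in the second matching gives a counterexample to \cite[Conjecture 10]{LNPR}, which is the form of Conjecture 9 for complexes with exactly $r$ simplices of dimension $k$.
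\end{rem}

\begin{thebibliography}{99}

\bibitem{BFIOP}
T. Borges, B. Foster, A. Iosevich, Y. Ou and E. Palsson,
\emph{Pinned simplex volumes from thin sets in Euclidean spaces}, arXiv:2611.21833 (2026).

\bibitem{BFOPR1}
T. Borges, B. Foster, Y. Ou, E. Palsson and F. Romero Acosta,
\emph{Falconer-type results for any finite graph with multiple pins}, arXiv:2603.01954 (2026).

\bibitem{BFOPR2}
T. Borges, B. Foster, Y. Ou, E. Palsson and F. Romero Acosta,
\emph{On volume vectors determined by hypergraphs in thin subsets of Euclidean space}, arXiv:2607.00153 (2026).

\bibitem{BOP}
T. Borges, Y. Ou and M. Pasquariello,
\emph{From weighted paraboloid restriction to $k$-stars and distance graphs}, preprint (2026).

\bibitem{CJT}
J. Cruickshank, B. Jackson and S. Tanigawa,
\emph{Volume rigidity of simplicial manifolds}, arXiv:2503.01647 (2025).

\bibitem{Falconer85}
K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

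\bibitem{GM22}
B. Galo and A. McDonald, \emph{Volumes spanned by $k$-point configurations in $\R^d$}, J. Geom. Anal. \textbf{32} (2022), Paper No. 23.

\bibitem{GIT25}
A. Greenleaf, A. Iosevich and K. Taylor, \emph{Realizing trees of configurations in thin sets}, Pacific J. Math. \textbf{335} (2025), 355--372.

\bibitem{IPPS22}
A. Iosevich, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Pinned simplices and connections to product of sets on paraboloids}, Indiana Univ. Math. J. \textbf{74} (2025), 647--668.

\bibitem{LNPR}
A. Lew, E. Nevo, Y. Peled and O. E. Raz, \emph{On the $k$-volume rigidity of a simplicial complex in $\R^d$}, Forum Math. Sigma \textbf{13} (2025), Paper No. e195. Conjectures are numbered as in arXiv:2503.01665.

\bibitem{OpenAI}
OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint (2026), \url{github.com/openai/math}.

\bibitem{SY25}
P. Shmerkin and A. Yavicoli, \emph{On the volumes of simplices determined by a subset of $\R^d$}, Ann. Fenn. Math. \textbf{50} (2025), 97--108.

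\end{thebibliography}

\end{document}
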